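\documentclass{amsart}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\let\div\undefined
\DeclareMathOperator{\div}{div}
\newcommand{\R}{\mathbb R}
\newcommand{\dd}{\,\mathrm d}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\begin{document}
\title[A short proof of stability for small cross-diffusion]{A short proof of the stability estimate for systems with small cross-diffusion}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of a theorem of Alasio, Bruna and Capdeboscq: solutions of a cross-diffusion system close to a decoupled linear one are Lipschitz functions of the initial datum and of the nonlinearities, in $C([0,T];H^2)\cap H^1(0,T;H^1)$. Existence, uniqueness and stability all follow from one contraction inequality, obtained from a scalar linear estimate and the product rule. We also specify the norms in which the estimate is independent of $T$ for potential drifts, and show by examples why these norms are needed.
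\end{abstract}

\subjclass{35K55, 35B30, 35Q92}
\keywords{Cross diffusion, continuous dependence, no-flux boundary conditions}
\maketitle

\section{Introduction}

\subsection{Background and motivation}

Continuum models for mixtures of particles of finite size, such as those of \cite{BC,BDPS}, reduce to independent drift-diffusion equations when the occupied volume fraction $\epsilon$ vanishes. Different microscopic rules give different corrections of order $\epsilon$, and one would like to know how much this choice affects the solution. Alasio, Bruna and Capdeboscq answered this question with a stability estimate in strong norms \cite[Theorem 1.7]{ABC}. Their well-posedness result was later used, without a new proof, to study convergence to equilibrium \cite{ARSW}.

The only proof of the estimate known to us is the original one. It freezes the unknown in the coefficients, solves the resulting coupled linear system by perturbation and the Fredholm alternative, iterates, and then compares the iterates of the two models. The nonlinear terms are estimated three times along the way. The underlying scalar estimate uses the square root of the diffusion matrix and a test function containing second derivatives, justified by difference quotients up to the boundary.

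Our proof is shorter for three reasons. First, the whole nonlinear flux is treated as a forcing term. No coupled linear system is solved, and stability follows by subtracting the two equations. Second, a single multiplier inequality controls all the nonlinear terms. Third, the scalar estimate needs no higher-order energy identity, since the basic energy inequality for $u$ and $\partial_tu$ suffices. Apart from elementary facts on Sobolev spaces, we quote only Lions' theorem on weak solutions and $H^2$ regularity for the scalar Neumann problem. Both are also used in \cite{ABC}.

The individual devices are not new. Treating the nonlinearity as a forcing term is classical. For cross-diffusion it was done near equilibrium by Bruna, Burger, Ranetbauer and Wolfram \cite[Theorem 3.2]{BBRW}, and for bounded data on the torus by Seis and Winkler \cite{SW}, who also deduce stability with respect to the datum. From \cite{ABC} we keep the function spaces, the splitting of the flux, and the passage from a bound on $\partial_tu$ to a bound in $H^2$. The weight $e^V$ also comes from \cite{ABC}, and it is combined with Poincar\'e's inequality in \cite[Section 3]{ARSW}. The norms over unit time intervals used below are the classical Stepanov norms.

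\subsection{Outline of the results}

Let $\Omega\subset\R^d$, $d\le3$, be a bounded connected domain of class $C^2$ with outer normal $\nu$, and let $Q_T=(0,T)\times\Omega$. For $u=(u_1,\dots,u_m)$, define a linear and a nonlinear flux by
\begin{align*}
(Ju)_i&=D_i(t,x)\nabla u_i-F_i(t,x)u_i,\\
P(u)_i^\alpha&=\sum_{j,\beta}a_{ij}^{\alpha\beta}(t,x)\,\phi_{ij}^{\alpha\beta}(u)\,\partial_\beta u_j-\sum_jb_{ij}^\alpha(t,x)\,\psi_{ij}^\alpha(u)\,u_j ,
\end{align*}
where $1\le i,j\le m$ and $1\le\alpha,\beta\le d$. The system of \cite{ABC}, with parameter $\epsilon\ge0$, is
\begin{equation}\label{eq:sys}
\partial_tu=\div\big(Ju+\epsilon P(u)\big)\ \text{ in }Q_T,\qquad
\big(Ju+\epsilon P(u)\big)\cdot\nu=0\ \text{ on }\partial\Omega,\qquad u(0)=u^0 .
\end{equation}
We assume that the matrices $D_i$ are symmetric, that $D_i\xi\cdot\xi\ge\lambda|\xi|^2$ for some $\lambda>0$, and that
\[
\|(D,F)\|_{C^1([0,\infty)\times\R^d)}\le M,\qquad \|(a,b)\|_{C^1([0,\infty)\times\R^d)}\le M,\qquad
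\phi,\psi\in C^2(\R^m),\quad\phi(0)=\psi(0)=0 .
\]
A datum $u^0\in H^2(\Omega)$ is \emph{compatible} if it satisfies the boundary condition in \eqref{eq:sys} at $t=0$. This is always so when its support is compact in $\Omega$.

We compare \eqref{eq:sys} with a second system having the same $J$ and $\epsilon$. Its nonlinear flux $\tilde P$ is built from $\tilde a,\tilde b,\tilde\phi,\tilde\psi$, which satisfy the same assumptions. With $B_R$ the closed ball of radius $R$ about $0$ in $\R^m$, set
\begin{gather*}
L_k(R)=\max\big(\|(\phi,\psi)\|_{C^k(B_R)},\|(\tilde\phi,\tilde\psi)\|_{C^k(B_R)}\big),\qquad
K(R)=M\big(L_1(R)R+L_2(R)R^2\big),\\
\delta_1=\|(\tilde a,\tilde b)-(a,b)\|_{C^1([0,\infty)\times\R^d)},\qquad
\delta_2(R)=\|(\tilde\phi,\tilde\psi)-(\phi,\psi)\|_{C^1(B_R)} .
\end{gather*}
Estimates independent of $T$ are obtained under the hypothesis
\begin{itemize}
\item[\textbf{(H)}] $D_i=D_i(x)$ and $F_i=-D_i\nabla V_i$ for some potential $V_i=V_i(x)$, for $i=1,\dots,m$.
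\end{itemize}
We treat three cases at once. Each comes with a length of time $\ell$.
\begin{itemize}
\item[(i)] No further assumption is made, and $\ell=\infty$.
\item[(ii)] \textbf{(H)} holds, $a,b,\tilde a,\tilde b$ do not depend on time, and $\ell=\infty$.
\item[(iii)] \textbf{(H)} holds, and $\ell=1$.
\end{itemize}
Throughout, a \emph{constant} depends only on $\Omega$, $m$, $\lambda$, $M$ and, in case (i) alone, on $T$, in a nondecreasing way. The letter $C$ denotes any such constant.

\begin{definition}
For a Banach space $X$ of functions on $\Omega$, let $|z|_X$ be the supremum of $\|z\|_{L^2(I;X)}$ over all intervals $I\subset[0,T]$ of length at most $\ell$. Thus $|z|_X=\|z\|_{L^2(0,T;X)}$ in cases (i) and (ii). The Banach spaces of solutions and of fluxes are
\begin{align*}
W=W(Q_T)&=C([0,T];H^2(\Omega))\cap H^1(0,T;H^1(\Omega)),&\|u\|_W&=\max_{[0,T]}\|u\|_{H^2}+|\partial_tu|_{H^1},\\
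G=G(Q_T)&=C([0,T];H^1(\Omega))\cap H^1(0,T;L^2(\Omega)),&\|g\|_G&=\max_{[0,T]}\|g\|_{H^1}+|\partial_tg|_{L^2}.
\end{align*}
\end{definition}

The norm estimated in \cite[Appendix A]{ABC} is $\|u\|_*=\|u\|_{C([0,T];H^2)}+\|u\|_{H^1(0,T;H^1)}$. In all three cases,
\begin{equation}\label{eq:equiv}
\|u\|_W\le\|u\|_*\le(1+\sqrt T)\|u\|_W .
\end{equation}
There is a constant $C_{T/\infty}\ge1$, independent of $T$ in cases (ii) and (iii), for which the next two statements hold.

\begin{proposition}\label{prop}
Let $u^0$ be compatible, let $Y\ge C_{T/\infty}\|u^0\|_{H^2}$, and suppose that $\epsilon K(Y)\le1$. Then \eqref{eq:sys} has exactly one solution in $W$, and
\begin{equation}\label{eq:bound}
\|u\|_W\le C_{T/\infty}\|u^0\|_{H^2}.
\end{equation}
\end{proposition}

\begin{theorem}\label{thm}
Let $u^0$ and $\tilde u^0$ be compatible, each with its own system. Let
\[
Y\ge C_{T/\infty}\max\big(\|u^0\|_{H^2},\|\tilde u^0\|_{H^2}\big),
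\]
and suppose that $\epsilon K(Y)\le1$. Then the corresponding solutions satisfy
\begin{equation}\label{eq:main}
\|\tilde u-u\|_W\le C_{T/\infty}\|\tilde u^0-u^0\|_{H^2}+\epsilon Y^2\big(L_1(Y)\,\delta_1+M\,\delta_2(Y)\big).
\end{equation}
In case \textup{(i)}, both \eqref{eq:bound} and \eqref{eq:main} also hold with $\|\cdot\|_*$ on the left.
\end{theorem}

Let us check that this contains \cite[Theorem 1.7]{ABC}. There the data have compact support, $Y_1=C_{T/\infty}\max(\|u^0\|_{H^2},\|\tilde u^0\|_{H^2})$, and
\[
K_1(R)=C_SK(R),\qquad K_2(R)=6RC_{T/\infty}C_S\max\big(L_0(R)+L_1(R)R,\ M(1+R)\big),
\]
with a Sobolev constant $C_S\ge1$. The smallness assumption made there includes $\epsilon<1/(1+K_1(Y_1))$, so $\epsilon K(Y_1)\le1$. Since $K_2(R)\ge R^2\max(L_1(R),M)$, estimate \eqref{eq:main} gives
\[
\|\tilde u-u\|_W\le C_{T/\infty}\|\tilde u^0-u^0\|_{H^2}+\epsilon K_2(Y_1)\big(\delta_1+\delta_2(Y_1)\big).
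\]
The estimate of \cite{ABC} has this right-hand side multiplied by $1+K_1(Y_1)$. We do not reproduce the expression for $C_{T/\infty}$ in \cite{ABC}, which itself contains an unspecified elliptic constant; any sufficiently large constant will do. Theorem \ref{thm} needs only two of the four compatibility conditions of \cite[Remark 1.8]{ABC}, and $C^1$ rather than $C^2$ bounds on $a$ and $b$.

\begin{remark}\label{rem}
The statement in \cite{ABC} has to be interpreted on two points, because its literal reading is false. First, \cite[Definition 1.4]{ABC} prints $\partial_tu\in H^1(Q_T)$. The space used in the proofs there, and recorded in \cite[Definition 2.1]{ARSW}, is our $W$. Second, independence of $T$ is asserted under \textbf{(H)} alone. This cannot hold for a norm containing $\|u\|_{L^2(Q_T)}$. If $a,b$ may depend on time, it cannot hold for a norm containing $\|\partial_tu\|_{L^2(0,T;H^1)}$ either. Cases (ii) and (iii) make just these adjustments, and the models in \cite{ABC} all have time-independent coefficients. For $\|\cdot\|_*$ under \textbf{(H)}, \eqref{eq:equiv} gives the estimate with a range of $\epsilon$ independent of $T$ and an extra factor $1+\sqrt T$. The counterexamples in Section \ref{sec:ex} show that this growth is optimal.
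\end{remark}

\section{Proof of Proposition \ref{prop} and Theorem \ref{thm}}

The only linear problem we need is the decoupled one.

\begin{lemma}\label{lem:lin}
Let $u^0\in H^2(\Omega)$ and $g\in G$ satisfy $(J(0)u^0+g(0))\cdot\nu=0$ on $\partial\Omega$. Then the problem
\[
\partial_tu=\div(Ju+g)\ \text{ in }Q_T,\qquad(Ju+g)\cdot\nu=0\ \text{ on }\partial\Omega,\qquad u(0)=u^0
\]
has a unique solution $u=S(u^0,g)$ in $W$, and $\|u\|_W\le C\big(\|u^0\|_{H^2}+\|g\|_G\big)$.
\end{lemma}

We prove this in Appendix \ref{app}. The second lemma contains all we need to know about the nonlinearity.

\begin{lemma}\label{lem:nl}
The fluxes $P$ and $\tilde P$ map $W$ into $G$. If $u,w\in W$ take values in $B_Y$ and have norm at most $r$, then
\begin{align}
\|P(u)-P(w)\|_G&\le CM\big(L_1(Y)r+L_2(Y)r^2\big)\|u-w\|_W,\label{eq:lip}\\
\|\tilde P(w)-P(w)\|_G&\le Cr^2\big(L_1(Y)\,\delta_1+M\,\delta_2(Y)\big).\label{eq:gap}
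\end{align}
Inequality \eqref{eq:lip} also holds for $\tilde P$.
\end{lemma}

\begin{proof}
Since $d\le3$, we have $H^1\hookrightarrow L^4$ and $H^2\hookrightarrow W^{1,4}\hookrightarrow C(\overline\Omega)$. For $h\in C([0,T];W^{1,4})\cap H^1(0,T;L^4)$, put
\[
[h]=\|h\|_{L^\infty(Q_T)}+\max_{[0,T]}\|\nabla h\|_{L^4}+|\partial_th|_{L^4}.
\]
Let $\partial$ be any first derivative in time or space. For $z\in G$, the product rule gives
$\|\partial(hz)\|_{L^2}\le\|h\|_{L^\infty}\|\partial z\|_{L^2}+\|\partial h\|_{L^4}\|z\|_{L^4}$ at almost every time. Hence $hz\in G$ and
\begin{equation}\label{eq:mult}
\|hz\|_G\le C[h]\,\|z\|_G .
\end{equation}

We list the factors to which this will be applied. By the embeddings, $[w]+\|w\|_G+\|\nabla w\|_G\le C\|w\|_W$. If $c$ is an entry of $a,b,\tilde a,\tilde b$, or a difference of two entries, then $[c]\le C\|c\|_{C^1}$. Indeed, $|\partial_tc|_{L^4}$ vanishes in case (ii), and is otherwise at most $|\Omega|^{1/4}\min(\ell,T)^{1/2}\|c\|_{C^1}$. Finally, let $f\in C^2(\R^m)$ with $f(0)=0$. The mean value theorem on $B_Y$ and the identities
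\[
\partial(f(w))=f'(w)\partial w,\qquad \partial\big(f(u)-f(w)\big)=f'(u)\,\partial(u-w)+\big(f'(u)-f'(w)\big)\partial w
\]
give
\[
[f(w)]\le C\|f\|_{C^1(B_Y)}\,r,\qquad
[f(u)-f(w)]\le C\big(\|f\|_{C^1(B_Y)}+\|f\|_{C^2(B_Y)}\,r\big)\|u-w\|_W .
\]

Each component of $P(u)$ is a finite sum of terms $c\,f(u)\,\Lambda u$, where $\Lambda u$ is $\partial_\beta u_j$ or $-u_j$. These belong to $G$ by \eqref{eq:mult}. To obtain \eqref{eq:lip} and \eqref{eq:gap}, apply \eqref{eq:mult} twice to each term on the right of
\begin{align*}
cf(u)\Lambda u-cf(w)\Lambda w&=c\,f(u)\,\Lambda(u-w)+c\,\big(f(u)-f(w)\big)\Lambda w,\\
\tilde c\tilde f(w)\Lambda w-cf(w)\Lambda w&=(\tilde c-c)\,\tilde f(w)\,\Lambda w+c\,(\tilde f-f)(w)\,\Lambda w.\qedhere
\end{align*}
\end{proof}

Fix a constant $\kappa\ge1$ at least as large as the constants of the two lemmas and the norm of the embedding $H^2\hookrightarrow L^\infty$. In case (i), require also that $\kappa\ge1+\sqrt T$. Set
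\[
C_{T/\infty}=6\kappa^3,\qquad r=\frac{Y}{2\kappa^2}.
\]
Suppose that $Y>0$ and $\epsilon K(Y)\le1$. A function of norm at most $r$ in $W$ takes values in $B_Y$, because $\kappa r\le Y$. Moreover, $M(L_1(Y)r+L_2(Y)r^2)\le K(Y)/(2\kappa^2)$. So \eqref{eq:lip} yields the contraction inequality
\begin{equation}\label{eq:key}
\kappa\epsilon\,\|P(u)-P(w)\|_G\le\tfrac12\|u-w\|_W\qquad\text{whenever }\|u\|_W,\|w\|_W\le r .
\end{equation}
This inequality and Lemma \ref{lem:lin} hold with the same $\kappa$ on every $Q_\tau$ with $0<\tau\le T$.

\begin{proof}[Proof of Proposition \ref{prop}]
We may assume $Y>0$, since $K(R)\to0$ as $R\to0$. By hypothesis, $\kappa\|u^0\|_{H^2}\le r/3$. The set
\[
\mathcal B=\{w\in W:\ w(0)=u^0,\ \|w\|_W\le r\}
\]
is closed, and it contains the function equal to $u^0$ at all times. For $w\in\mathcal B$, the initial value of $P(w)$ depends only on $u^0$. As $u^0$ is compatible, $\Phi(w)=S(u^0,\epsilon P(w))$ is well defined. By Lemma \ref{lem:lin}, \eqref{eq:key} and $P(0)=0$,
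\[
\|\Phi(w)\|_W\le\frac r3+\frac r2<r,\qquad\|\Phi(w_1)-\Phi(w_2)\|_W\le\tfrac12\|w_1-w_2\|_W .
\]
So $\Phi$ has a unique fixed point in $\mathcal B$. That is, \eqref{eq:sys} has exactly one solution in $\mathcal B$.

Now let $u\in W$ be any solution. The function $n(\tau)=\|u\|_{W(Q_\tau)}$ is continuous on $(0,T]$, and $n(0+)=\|u^0\|_{H^2}<r$. Whenever $n(\tau)\le r$, the same two estimates on $Q_\tau$ give $n(\tau)\le\kappa\|u^0\|_{H^2}+\frac12n(\tau)$, that is,
\begin{equation}\label{eq:apriori}
n(\tau)\le2\kappa\|u^0\|_{H^2}\le\tfrac23r .
\end{equation}
Hence $n$ never reaches $r$. Thus $u\in\mathcal B$, which proves uniqueness, and \eqref{eq:apriori} at $\tau=T$ gives \eqref{eq:bound}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm}]
If $Y=0$, both solutions vanish. Otherwise both have norm at most $r$, by \eqref{eq:apriori}. Subtracting the two systems, and their compatibility conditions, we get
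\[
\tilde u-u=S\Big(\tilde u^0-u^0,\ \epsilon\big(P(\tilde u)-P(u)\big)+\epsilon\big(\tilde P(\tilde u)-P(\tilde u)\big)\Big).
\]
By Lemma \ref{lem:lin}, \eqref{eq:key} and \eqref{eq:gap},
\[
\|\tilde u-u\|_W\le\kappa\|\tilde u^0-u^0\|_{H^2}+\tfrac12\|\tilde u-u\|_W+\epsilon\kappa^2r^2\big(L_1(Y)\delta_1+M\delta_2(Y)\big).
\]
Therefore
\begin{equation}\label{eq:final}
\|\tilde u-u\|_W\le2\kappa\|\tilde u^0-u^0\|_{H^2}+\frac{\epsilon Y^2}{2\kappa^2}\big(L_1(Y)\delta_1+M\delta_2(Y)\big),
\end{equation}
which implies \eqref{eq:main}. In case (i), passing to $\|\cdot\|_*$ in \eqref{eq:apriori} and \eqref{eq:final} costs a factor of at most $\kappa$, by \eqref{eq:equiv}. The resulting bounds still imply \eqref{eq:bound} and \eqref{eq:main}.
\end{proof}

\section{Examples}\label{sec:ex}

The following examples justify Remark \ref{rem} and play no part in the proof. We take $m=d=1$, $\Omega=(0,1)$, $D=1$ and $F=0$, so that \textbf{(H)} holds. We give both systems the same coefficients and take $\tilde u^0=0$. The stability estimate is then a bound on $u$ itself.

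\begin{example}[The heat equation]
Let $P=0$, and let $u^0=\sum_kc_k\cos(k\pi x)$ be a compactly supported function in $H^2\setminus H^3$ with integral $1$. For fixed $T$, the quantity $\|\partial_t^2u\|_{L^2(Q_T)}^2$ is comparable to $\sum_kk^6c_k^2=\infty$, so $\partial_tu\notin H^1(Q_T)$. Also, conservation of mass gives $\|u\|_*\ge\|u\|_{L^2(Q_T)}\ge\sqrt T$.
\end{example}

\begin{example}[A periodic drift]
Let $a=0$, $\phi=0$, $b=\sin t$ and $\psi(u)=u$, and let $u^0\in C_c^\infty(\Omega)$ have integral $1$. For every small $\epsilon>0$, case (iii) of Proposition \ref{prop} gives a solution for all $t\ge0$, bounded in $H^2$. It satisfies
\begin{equation}\label{eq:ex}
\partial_xu-\epsilon u^2\sin t=\int_0^x\partial_tu(t,y)\dd y .
\end{equation}
Put $I_n=(2\pi n,2\pi n+2\pi)$, and suppose that $\|\partial_tu\|_{L^2(I_n;H^1)}\to0$ along a subsequence. Along a further subsequence $u(2\pi n)\to w$ in $H^1$, and then $u(2\pi n+s)\to w$ in $H^1$ uniformly for $s\in[0,2\pi]$. In the limit, \eqref{eq:ex} reads $w'=\epsilon w^2\sin s$ for almost every $s$. This forces $w=0$, whereas $\int_\Omega w=1$. Hence $\liminf_n\|\partial_tu\|_{L^2(I_n;H^1)}>0$, and there is $c>0$ such that $\|\partial_tu\|_{L^2(0,T;H^1)}\ge c\sqrt T$ for large $T$.
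\end{example}

\appendix
\section{Proof of Lemma \ref{lem:lin}}\label{app}

The equations are decoupled, so we take $m=1$ and $Jz=D\nabla z-Fz$. We write $J'z=(\partial_tD)\nabla z-(\partial_tF)z$, and $(\cdot,\cdot)$ and $\|\cdot\|$ for the scalar product and norm of $L^2(\Omega)$. The form $(Jz,\nabla\zeta)$ is bounded on $H^1\times H^1$, and
\begin{equation}\label{eq:garding}
(Jz,\nabla z)\ge\tfrac\lambda2\|\nabla z\|^2-C\|z\|^2 .
\end{equation}
We use two textbook results.

\smallskip\noindent\emph{Weak solutions} (\cite[Theorem 10.9]{Brezis}, \cite[Chapter 3]{LM}). For $z^0\in L^2(\Omega)$ and $f\in L^2(Q_T;\R^d)$, there is a unique $z=Z(z^0,f)$ in $L^2(0,T;H^1)\cap H^1(0,T;(H^1)')$ such that $z(0)=z^0$ and, for almost every $t$,
\begin{equation}\label{eq:weak}
\langle\partial_tz,\zeta\rangle+(Jz+f,\nabla\zeta)=0\qquad\text{for all }\zeta\in H^1(\Omega).
\end{equation}
Every $z$ in this space belongs to $C([0,T];L^2)$ and satisfies $\frac{\mathrm d}{\mathrm dt}\|z\|^2=2\langle\partial_tz,z\rangle$.

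\smallskip\noindent\emph{Elliptic regularity} (\cite[Chapter 2]{Grisvard}, \cite[Theorem 4.18]{McLean}). Fix $t$. If $z\in H^1$, $h\in H^1(\Omega;\R^d)$ and $v\in L^2$ satisfy $(v,\zeta)+(J(t)z+h,\nabla\zeta)=0$ for all $\zeta\in H^1$, then $z\in H^2$ and
\begin{equation}\label{eq:ell}
\|z\|_{H^2}\le C(\Omega,\lambda,M)\big(\|v\|+\|h\|_{H^1}+\|z\|\big).
\end{equation}
This is often stated with $\|z\|_{H^1}$ on the right. Taking $\zeta=z$ and using \eqref{eq:garding} gives the form above.

\begin{proof}[Proof of Lemma \ref{lem:lin}]
Taking $\zeta=z$ in \eqref{eq:weak} and applying Gronwall's lemma, we find for $0<t\le T$ that
\begin{equation}\label{eq:energy}
\max_{[0,t]}\|z\|^2+\int_0^t\|z\|_{H^1}^2\dd s\le Ce^{Ct}\Big(\|z^0\|^2+\int_0^t\|f\|^2\dd s\Big).
\end{equation}
A solution in $W$ must equal $u=Z(u^0,g)$. It remains to show that this function lies in $W$ and to bound it.

\smallskip\noindent\emph{Step 1: the time derivative.} Let $v^0=\div(J(0)u^0+g(0))$, so that $\|v^0\|\le C(\|u^0\|_{H^2}+\|g\|_G)$. The compatibility condition and Green's formula give
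\begin{equation}\label{eq:green}
(v^0,\zeta)+\big(J(0)u^0+g(0),\nabla\zeta\big)=0\qquad\text{for all }\zeta\in H^1 .
\end{equation}
Define
\[
v=Z(v^0,\ \partial_tg+J'u),\qquad w(t)=u^0+\int_0^tv\dd s .
\]
We claim that $w=u$. The flux in the equation for $v$ is $Jv+\partial_tg+J'u=\partial_t(Jw+g)-J'(w-u)$. Integrate that equation over $(0,t)$. The terms at time $0$ cancel by \eqref{eq:green}, and for every $t$ we are left with
\begin{equation}\label{eq:int}
(v(t),\zeta)+\Big(J(t)w(t)+g(t)-\int_0^tJ'(w-u)\dd s,\ \nabla\zeta\Big)=0 .
\end{equation}
Since $v=\partial_tw$, this says that $w-u=Z(0,f)$ with $f(t)=-\int_0^tJ'(w-u)\dd s$. Put $y(t)=\int_0^t\|w-u\|_{H^1}^2\dd s$. Then $\|f(t)\|^2\le CTy(t)$, and \eqref{eq:energy} gives $y(t)\le CTe^{CT}\int_0^ty\dd s$. Hence $y=0$. This proves the claim, and so $\partial_tu=v\in C([0,T];L^2)\cap L^2(0,T;H^1)$.

\smallskip\noindent\emph{Step 2: the space derivatives.} As $w=u$, identity \eqref{eq:int} is an elliptic problem for $u(t)$, to which \eqref{eq:ell} applies with $h=g(t)$. We can also apply \eqref{eq:ell} to $u(t)-u(s)$, with $v(t)-v(s)$ in place of $v$ and
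\[
h=\big(J(t)-J(s)\big)u(s)+g(t)-g(s).
\]
Because $D$ and $F$ are $C^1$, this $h$ tends to $0$ in $H^1$ as $t\to s$. Thus $u\in C([0,T];H^2)$. So $u\in W$, and
\begin{equation}\label{eq:reduce}
\|u\|_W\le C\Big(\max_{[0,T]}\|u\|+\max_{[0,T]}\|v\|+|v|_{H^1}+\|g\|_G\Big).
\end{equation}
In case (i) we conclude by applying \eqref{eq:energy} first to $u$ and then to $v$.

\smallskip\noindent\emph{Step 3: independence of $T$.} Under \textbf{(H)} we have $J'=0$ and $Jz=e^{-V}D\nabla(e^Vz)$. Normalise $V$ to have mean zero. Since $\nabla V=-D^{-1}F$, we then have $\|V\|_{W^{1,\infty}}\le C$.

Let $z=Z(z^0,f)$ with $\int_\Omega z^0=0$, and put $q=e^Vz$ and $E=\|e^{V/2}z\|^2$. Taking $\zeta=1$ in \eqref{eq:weak} shows that $\int_\Omega e^{-V}q=0$ at all times. Poincar\'e's inequality therefore gives $E+\|z\|_{H^1}^2\le C\|\nabla q\|^2$. Taking $\zeta=q$ gives
\[
\tfrac12E'+(e^{-V}D\nabla q,\nabla q)=-(f,\nabla q).
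\]
Hence, for some constant $\gamma>0$,
\begin{equation}\label{eq:diss}
E'+\gamma\big(E+\|z\|_{H^1}^2\big)\le C\|f\|^2 .
\end{equation}
It follows that $E(t)\le E(0)+C\int_0^te^{-\gamma(t-s)}\|f\|^2\dd s$. Cutting $(0,t)$ into unit intervals and summing a geometric series gives the first of the bounds
\begin{equation}\label{eq:unif}
\max_{[0,T]}\|z\|\le C\Big(\|z^0\|+\sup_{|I|\le1}\|f\|_{L^2(I;L^2)}\Big),\qquad
|z|_{H^1}\le C\big(\|z^0\|+|f|_{L^2}\big).
\end{equation}
Since $\ell\ge1$, the second follows from the first on integrating \eqref{eq:diss} over any interval of length at most $\ell$.

By \eqref{eq:green} with $\zeta=1$, the datum $v^0$ has mean zero, so both bounds apply to $v=Z(v^0,\partial_tg)$. Next, let $\mu=\int_\Omega u^0\big/\int_\Omega e^{-V}$, so that $|\mu|\le C\|u^0\|$. Since $Je^{-V}=0$, we have $u-\mu e^{-V}=Z(u^0-\mu e^{-V},g)$. The first bound in \eqref{eq:unif} then gives $\max\|u\|\le C(\|u^0\|+\max\|g\|)$. Thus every term on the right of \eqref{eq:reduce} is at most $C(\|u^0\|_{H^2}+\|g\|_G)$, with $C$ independent of $T$. This settles cases (ii) and (iii).
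\end{proof}

\end{document}
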